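\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\zh}{\zeta_{1/2}}
\newcommand{\zt}{\zeta_{3/2}}

\begin{document}

\title{Condensate and superfluid densities of a dilute Bose gas in the
critical region, to third order in the scattering length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the scaling theory of the condensate density, superfluid mass
density and equation of state of a dilute Bose gas near $T_c$ from first to
third order in $a/\lambda$, the ratio of the scattering length to the thermal
wavelength. To this order all three are given, throughout the critical region,
by the known scaling functions of the classical field theory, with rescaled
variables and a regular addition to the compressibility. No property of the
potential other than $a$ enters. We calculate all the coefficients. In
particular, the effective scattering length is
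$a[1+17.52\,a/\lambda+297.9\,(a/\lambda)^2]$, and the two-loop correction to
the gradient energy vanishes. We also find that the coefficient of
$na^3\ln(an^{1/3})$ in the relative shift of $T_c$ is $607\pm2$.
\end{abstract}

\maketitle

Near its condensation temperature $T_c$, a homogeneous Bose gas has strongly
coupled long wavelength fluctuations, however dilute it is. Let $n$ be the
density, $m$ the particle mass, $a$ the scattering length and
$\lambda=(2\pi/mT)^{1/2}$ the thermal wavelength ($\hbar=k_B=1$). Write
$\alpha=a/\lambda$ and $t=(T_c-T)/T_c$. Holzmann and Baym \cite{HB} showed
that for $t\lesssim\alpha$ the condensate density $n_0$ and superfluid mass
density $\rho_s$ obey, to leading order in $\alpha$,
\begin{equation}
 \frac{n_0}{n}=\alpha f(t/\alpha),\qquad
 \frac{\rho_s}{mn}=\alpha f_\rho(t/\alpha).
 \label{leading}
\end{equation}
Prokof'ev, Ruebenacker and Svistunov \cite{PRS} then determined these
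functions and the equation of state by simulating a classical field (see also
\cite{Beliaev}). They stressed that the critical region is numerically wide,
so that the leading order description requires $na^3\ll10^{-5}$. Systematic
corrections are known for the location of the transition, through second order
\cite{HBBL,AT,AMT}, but to our knowledge not for the scaling functions.

In this paper we obtain the next two orders of Eq.~(\ref{leading}), and of the
equation of state on both sides of the transition. The results,
Eqs.~(\ref{W})--(\ref{eos}) and (\ref{rhos}), give $n_0$, $\rho_s$ and the
deviation of $n$ from the critical density $n_c(T)$ through order $\alpha^3$,
with relative errors $O(\alpha^3)$ in place of $O(\alpha)$. They require no
new non-perturbative function. Here and below the potential is fixed,
repulsive and of finite range, $\lambda\to\infty$, and order estimates allow
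for powers of $\ln\alpha$.

We proceed by matching the gas to a classical field theory
\cite{club,matching}, keeping the dependence on the chemical potential. The
closest earlier calculation is that of Arnold, Moore and Tom\'a\v{s}ik
\cite{AMT}. They found the one-loop values of the coefficients needed here, and
used them at the transition point. We show that four coefficients control the
whole critical region through third order, and calculate them to two loops.
The derivation is an asymptotic expansion at the usual level of rigor of
many-body theory. It relies on the standard separation of momentum scales in
diagrams \cite{matching}, and on the transition being in the O(2) universality
class. We make no approximation within the classical theory.

In units $2m=T=1$, for which $\lambda^2=4\pi$, the action is
\begin{equation}
 \int_0^1\! d\tau\!\int\! d^3r\left[\psi^*(\partial_\tau-\nabla^2-\mu)\psi
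 +\frac g2|\psi|^4\right].
 \label{action}
\end{equation}
We regularize by continuation in the dimension $d$, so that
$g=4\pi a/m=2\alpha\lambda^3$ without corrections \cite{AMT}. With
$\zeta_s\equiv\zeta(s)$ the Riemann zeta function, let
\begin{equation}
 I=\zt/\lambda^3,\qquad \delta=2gI-\mu .
\end{equation}
We write $-\mu=\delta-2gI$ and count the second term as a one-loop vertex,
which cancels the Hartree-Fock self-energy of the critical ideal gas. In the
critical region $\delta=O(\alpha^2)$ \cite{AT}, and the strongly coupled modes
have zero Matsubara frequency and momenta of order $\alpha$. We call this part
of the field $\phi$.

The remaining modes have momenta of order unity or non-zero frequencies, and
generate a local action for $\phi$. Its coefficients are the one-particle
irreducible diagrams with static external legs, expanded in $\delta$ and in the
external momenta before integration. Consider a term with $p_1$ factors
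$|\phi|^2$, $2p_2$ gradients and $p_3$ factors $\delta$. An $\ell$-loop diagram
for its coefficient has $p_1+\ell-1$ vertices. In the critical region the only
scale of the classical theory is its coupling, so $|\phi|^2$ and $\nabla$ each
count as $\alpha$. The term therefore contributes to the grand potential
density at order
\begin{equation}
 \alpha^{p_1+\ell-1}\,\alpha^{p_1+2p_2+2p_3}=\alpha^{2w+\ell-1},
 \label{count}
\end{equation}
where $w=p_1+p_2+p_3$.

The tree terms with $w=2$, of order $\alpha^3$, give Eq.~(\ref{leading}). To go
two orders further we need $w=2$ with $\ell\le2$. Terms with $w\ge3$ have
$\ell\ge1$ and begin at $\alpha^6$. The finite range and three-body vertices
omitted from Eq.~(\ref{action}) carry at least two more powers of $\alpha$ than
Eq.~(\ref{count}) indicates. They contribute to $w=2$ only through loops, and
so they too begin at $\alpha^6$. Retaining the terms with $w\le1$ to all
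orders, we obtain the effective action through order $\alpha^5$:
\begin{align}
 \int d^3r\Big[&Z|\nabla\phi|^2+(r_0+A\delta)|\phi|^2+\frac u2|\phi|^4
 \nonumber\\
 &+\Omega_0+n_1\delta-\frac\kappa2\delta^2\Big].
 \label{eff}
\end{align}
None of the coefficients depends on $\mu$. Those with $w\le1$, namely
$\Omega_0$, $r_0$ and $n_1$, only fix the pressure, chemical potential and
density at the transition. They drop out when we measure $\mu$ and $n$ from
their exact critical values.

This choice of variables also keeps the error uniform as the transition is
approached. The O(2) fixed point has a single relevant symmetric perturbation.
Once the shift of the critical point is removed, the omitted terms can only
change amplitudes and corrections to scaling, by a relative amount
$O(\alpha^3)$.

To find $Z$, $A$, $u$ and $\kappa$ we set $\psi=\phi+\chi$, with $\phi$ real
and constant. The part of the action quadratic in $\chi$ is
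$\chi^*(\partial_\tau-\nabla^2+M)\chi+\frac12\Delta(\chi^2+\chi^{*2})$, where
\begin{equation}
 M=\delta+2g\phi^2,\qquad \Delta=g\phi^2 .
\end{equation}
The interactions are
$g\phi(\chi+\chi^*)|\chi|^2+\frac12g|\chi|^4-2gI|\chi|^2$. We need the
effective potential to second order in $\delta$ and $\phi^2$, and we drop
constants. The tree and one-loop parts are
\begin{align}
 V_0&=(\delta-2gI)\phi^2+\tfrac12g\phi^4,\nonumber\\
 V_1&=\frac12\sum_\omega\int\!\frac{d^3k}{(2\pi)^3}
 \ln\left[\omega^2+(k^2+M)^2-\Delta^2\right]\nonumber\\
 &\to IM-\tfrac12bM^2-\tfrac12B\Delta^2 .
 \label{V1}
\end{align}
The ideal gas density at chemical potential $-M$ is
$\lambda^{-3}(\zt-2\sqrt{\pi M}-\zh M+\cdots)$, in which the square root
belongs to the classical field. This expansion fixes $b$, and the frequency sum
gives $B$:
\begin{equation}
 b=\frac{\zh}{\lambda^3},\qquad
 B=\int\!\frac{d^3k}{(2\pi)^3}\frac{1}{k^2(e^{k^2}-1)}=2b ,
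 \label{bB}
\end{equation}
with the integral continued in $d$. Both values agree with Ref.~\cite{AMT}.

By Eq.~(\ref{V1}), $\langle|\chi|^2\rangle=I-bM$ and
$\langle\chi^2\rangle=-B\Delta$ to first order. The two-loop terms with a single
vertex are thus
\begin{equation}
 g\left(\langle|\chi|^2\rangle-I\right)^2+\tfrac12g\langle\chi^2\rangle^2
 =gb^2M^2+\tfrac12gB^2\Delta^2 .
 \label{V2a}
\end{equation}
For the term with two cubic vertices, let
$G({\bf r},\tau)=\langle\chi({\bf r},\tau)\chi^*(0)\rangle$ at $\Delta=0$, and
$\bar G({\bf r},\tau)=G(-{\bf r},-\tau)$. To first order in $\Delta$ the normal
propagator is unchanged, and the anomalous one is $-\Delta H$, where $H$ has the
Fourier transform $1/(\omega^2+k^4)$. With $Q=\chi^*\chi\chi$, the three-line
contractions are $\langle QQ^*\rangle=2G^2\bar G$ and
$\langle QQ\rangle=-4\Delta G\bar GH$, up to terms of order $\Delta^2$. Hence
\begin{align}
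 &-\tfrac12g^2\phi^2\int d\tau\,d^3r\,\langle(Q+Q^*)(Q+Q^*)\rangle
 \nonumber\\
 &\qquad=-2g^2\phi^2(S_0-S_1M-2S_3\Delta),
 \label{V2b}
\end{align}
where we define
\begin{align}
 \int d\tau\,d^3r\,e^{i{\bf k\cdot r}}G^2\bar G&=S_0-S_1M-S_2k^2+\cdots,
 \label{Sdef}\\
 \int d\tau\,d^3r\,G\bar GH\big|_{M=0}&=S_3 .
\end{align}
The integral (\ref{Sdef}), multiplied by $-2g^2$, is also the only momentum
dependent self-energy of $\phi$ through two loops. The constant $S_0$ enters
$r_0$ alone. Adding Eqs.~(\ref{V1}), (\ref{V2a}) and (\ref{V2b}) and comparing
with Eq.~(\ref{eff}), we find
\begin{align}
 u&=g-g^2(4b+B)+g^3(8b^2+B^2+8S_1+8S_3),\nonumber\\
 A&=1-2gb+g^2(4b^2+2S_1),\nonumber\\
 \kappa&=b-2gb^2,\qquad Z=1+2g^2S_2 .
 \label{match}
\end{align}
As a check on the combinatorial factors, take all propagators to be static, so
that $B=b$ and $S_1=3S_3$. Then $u=g-5g^2b+g^3(9b^2+32S_3)$, the familiar
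two-loop vertex of the O(2) model.

We next evaluate $S_1$, $S_2$ and $S_3$. For $0<\tau<1$, $G$ is the sum of the
heat kernels $(4\pi s)^{-d/2}e^{-r^2/4s-Ms}$ over $s=\tau,\tau+1,\dots$, and
$\bar G$ is their sum over $s=1-\tau,2-\tau,\dots$. In $G^2\bar G$ the three
times can therefore be written $i-s$, $j-s$ and $s$, with $i,j$ positive
integers and $0<s<\min(i,j)$. The Gaussian integral over ${\bf r}$ turns
Eq.~(\ref{Sdef}) into
\begin{equation}
 \sum_{i,j\ge1}\int_0^{\min(i,j)}\!\!ds\,
 \frac{e^{-M(i+j-s)-k^2s(i-s)(j-s)/U}}{(4\pi)^d\,U^{d/2}},
 \label{wind}
\end{equation}
where $U=ij-s^2$ is the sum of the pairwise products of the three times.

For $S_3$ we use $H=(G+\bar G)/2k^2$ in Fourier space. Since $G\bar G$ is even,
we may replace $H$ by $G/k^2=\int_0^\infty dv\,e^{-vk^2}G$. This lengthens the
time $i-s$ by $v$, so that $U\to U+vj$. At $d=3$ the integral over $v$ replaces
$U^{-3/2}$ by $2/(j\sqrt U)$.

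The integrals over $s$ are now elementary. For $S_1$ and $S_2$ the primitives
are, respectively,
\begin{gather*}
 \left[\frac{(i+j)s}{ij}-1\right]U^{-1/2},\\
 \left[\frac{2ij}{3}-\frac{(i+j)s^3}{3ij}\right]U^{-3/2}-U^{-1/2},
\end{gather*}
and for $S_3$ we obtain an arcsine. After symmetrizing in $i$ and $j$, we have
$\lambda^6S_p=\sum_{i,j}h_p(i,j)$, where for $i<j$, with $i'=j-i$,
\begin{align}
 h_1&=\frac1{\sqrt{ij}}+\frac{i}{j\sqrt{ii'}},\qquad
 h_2=\frac13\left(\frac1{\sqrt{ij}}-\frac{i'}{j\sqrt{ii'}}\right),\nonumber\\
 h_3&=\left(\frac1i+\frac1j\right)\arcsin\sqrt{i/j}.
 \label{h}
\end{align}
For $i=j$ the terms containing $i'$ are absent. In $h_1$ that term is the
linear ultraviolet divergence of the two-body ladder, which vanishes on
continuation in $d$.

The double sums converge for $d>4$, and must also be continued. Group the terms
into rows,
\begin{equation}
 R_p(j)=h_p(j,j)+2\sum_{i<j}h_p(i,j).
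\end{equation}
For general $d$, $h_p$ is homogeneous of degree $2-d$. Near $y=0$, the
substitution $s\to ys$ shows that $h_p(y,1)$ is a series in powers $y^\sigma$,
with $\sigma+d/2$ an integer. Near $y=1$ we write the integral over $s$ as
$\int_0^{\sqrt y}-\int_y^{\sqrt y}$. The first part is analytic, and the second
is a series in powers $(1-y)^\sigma$ of the same type. The Euler-Maclaurin
formula for endpoint singularities \cite{Navot} gives
\begin{equation}
 R_p(j)\sim2j^{3-d}\Big[\int_0^1\!h_p(y,1)\,dy
 +\sum_\sigma \frac{h_{p,\sigma}\,\zeta_{-\sigma}}{j^{1+\sigma}}\Big],
 \label{EM}
\end{equation}
where $h_{p,\sigma}$ is the sum of the coefficients of $y^\sigma$ and
$(1-y)^\sigma$, including those of the analytic part. There is no term with
$\sigma=0$, because the diagonal enters $R_p$ with half weight. Thus no power in
Eq.~(\ref{EM}) tends to $1/j$ as $d\to3$, and the sum over $j$ has no pole
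there. We may set $d=3$ in the rows and replace each divergent
$\sum_jj^{-s}$ by $\zeta_s$.

This prescription is the same as taking the constant term of
$\sum_{j\le J}R_p(j)$ expanded in powers of $J+\frac12$, or the constant term of
$\sum_jR_p(j)e^{-\theta j}$ at small $\theta$. The terms $(ij)^{-1/2}$ in
Eq.~(\ref{h}) have the partial sum
\begin{equation*}
 \Big(\sum_{i\le J}i^{-1/2}\Big)^2
 =\left[2(J+\tfrac12)^{1/2}+\zh+O(J^{-3/2})\right]^2,
\end{equation*}
and so contribute $\zh^2$. In the terms with $(ii')^{-1/2}$, the symmetry
$i\leftrightarrow i'$ within a row lets us replace both $i/j$ and $i'/j$ by
$\frac12$. These terms then give
\begin{equation*}
 \Big(\sum_ii^{-1/2}e^{-\theta i}\Big)^2
 =\left[(\pi/\theta)^{1/2}+\zh+O(\theta)\right]^2,
\end{equation*}
whose constant term is again $\zh^2$. Therefore \cite{check}
\begin{equation}
 S_1=2b^2,\qquad S_2=0 .
 \label{S12}
\end{equation}
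In particular, $Z=1+O(\alpha^3)$.

The last sum defines a number $C=\lambda^6S_3$. Here Eq.~(\ref{EM}) reads
\begin{align}
 R_3(j)={}&\frac\pi2+2\pi\ln2+\frac{2\zh}{j^{1/2}}
 -\frac{5\zeta_{-1/2}}{3j^{3/2}}\nonumber\\
 &-\frac{\pi}{12j^2}-\frac{131\zeta_{-3/2}}{60j^{5/2}}+O(j^{-7/2}),
 \label{R3}
\end{align}
so that $C$ is given by the convergent series
\begin{align}
 C={}&2\zh^2-\frac\pi4-\pi\ln2\nonumber\\
 &+\sum_{j\ge1}\Big[R_3(j)-\frac\pi2-2\pi\ln2-\frac{2\zh}{\sqrt j}\Big].
 \label{C}
\end{align}
It can be evaluated by hand. The terms displayed in Eq.~(\ref{R3}) contribute
$1.85142$. The remainders for $j=1,\dots,4$ are $-3.99$, $-0.61$, $-0.19$ and
$-0.08$, in units of $10^{-3}$, and the tail adds $-0.11\times10^{-3}$. Thus
$C\simeq1.8464$.

Inserting these values in Eq.~(\ref{match}), with $gb=2\zh\alpha$,
$g^2S_3=4C\alpha^2$ and $\zh\simeq-1.46035$, we have, up to $O(\alpha^3)$,
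\begin{align}
 W\equiv\frac ug&=1-12\zh\alpha+(112\zh^2+32C)\alpha^2\nonumber\\
 &\simeq1+17.52\,\alpha+297.9\,\alpha^2,\label{W}\\
 A&=1-4\zh\alpha+32\zh^2\alpha^2\nonumber\\
 &\simeq1+5.841\,\alpha+68.24\,\alpha^2,\label{A}\\
 \epsilon\equiv\frac{\kappa u}{A^2}&=2\zh\alpha-16\zh^2\alpha^2\nonumber\\
 &\simeq-2.921\,\alpha-34.12\,\alpha^2 .\label{eps}
\end{align}
The linear terms of $W$ and $A$ reproduce Eqs.~(3.14) and (3.24) of
Ref.~\cite{AMT}.

We now restore $m$ and $T$. For the continuum classical field with energy
density $|\nabla\phi|^2/2m-\tilde\mu|\phi|^2+u|\phi|^4/2$, dimensional analysis
is exact. The condensate density, the superfluid number density and
$\langle|\phi|^2\rangle-\langle|\phi|^2\rangle_c$ equal $m^3T^2u$ times
functions $f_0$, $f_s$ and $f_n$ of $X=(\tilde\mu-\tilde\mu_c)/m^3T^2u^2$.
These functions are tabulated in Ref.~\cite{PRS}, where $f_n$ is called
$\lambda$.

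Since $Z=1$, Eq.~(\ref{eff}) is this classical theory, with
$\tilde\mu-\tilde\mu_c=A(\mu-\mu_c)$. A uniform static source for $\psi$ couples
only to $\phi$, so that $n_0=|\langle\phi\rangle|^2$. Differentiating the grand
potential with respect to $\delta$ gives
\begin{equation}
 n=n_1-\kappa\delta+A\langle|\phi|^2\rangle .
 \label{n}
\end{equation}
Subtracting the same equation at the transition, we arrive at our main result:
for $X$ in any bounded interval,
\begin{align}
 \mu-\mu_c&=m^3T^2g^2\,\frac{W^2}{A}\,X,\label{X}\\
 n_0&=m^3T^2g\,W f_0(X),\label{n0}\\
 n-n_c&=m^3T^2g\,WA\,[f_n(X)+\epsilon X],\label{eos}
\end{align}
with relative errors $O(\alpha^3)$. Here $m^3T^2g=16\pi^3\alpha/\lambda^3$. The
relations of Ref.~\cite{PRS} are recovered for $W=A=1$ and $\epsilon=0$.

The superfluid mass density follows from the cost, $\frac12\rho_sv_s^2$ per unit
volume, of a twist of the boundary conditions that imposes a superfluid velocity
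$v_s$. By gauge invariance the twist leaves the local action (\ref{eff})
unchanged, and acts only on the boundary condition for $\phi$. Its cost is
therefore that in the classical theory, and to the same accuracy
\begin{equation}
 \rho_s=m^4T^2g\,Wf_s(X).
 \label{rhos}
\end{equation}
The ratio $\rho_s/mn_0$ would in general be $Zf_s(X)/f_0(X)$. Because $S_2=0$,
it is the classical function of $X$, with no correction of first or second
order.

At $\alpha=0.01$, or $na^3\simeq2.5\times10^{-6}$, we find $W=1+0.175+0.030$
and $A=1+0.058+0.007$. A given range of $X$ is then wider than at leading order
by 36\% in $\mu$ and by 28\% in $n$. In the critical amplitudes these
rescalings partly compensate. If $f_0$ or $f_s$ vanishes as $X^\gamma$, the
amplitude of $(\mu-\mu_c)^\gamma$ is multiplied by $W^{1-2\gamma}A^\gamma$. With
the exponents $\nu=0.6715$ and $\eta=0.038$ used in Ref.~\cite{PRS}, this factor
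is $1-2.09\alpha-13.0\alpha^2$ for $\rho_s$, where $\gamma=\nu$, and
$1-2.83\alpha-17.2\alpha^2$ for $n_0$, where $\gamma=\nu(1+\eta)$.

To compare with Eq.~(\ref{leading}) we work at fixed $n$. The result of
Ref.~\cite{AMT} for $T_c$, relative to its ideal gas value $T_c^0$, is
\begin{equation}
 T_c/T_c^0=1+c_1z+(c_2'\ln z+c_2'')z^2+O(z^3),
 \label{Tc}
\end{equation}
with $z=an^{1/3}$, $c_1=1.32\pm0.02$, $c_2'=-64\pi\zh/3\zt^{5/3}$ and
$c_2''=75.7\pm0.4$. Equivalently, $n_c(T)=\zt N(\alpha)/\lambda^3$, where
\begin{equation}
 N(\alpha)=1+e_1\alpha+(e_2'\ln\alpha+e_2'')\alpha^2+O(\alpha^3),
\end{equation}
with $e_1\simeq-2.73$, $e_2'=32\pi\zh/\zt$ and $e_2''\simeq-225$. Let
$\alpha_c=\alpha(1-t)^{-1/2}$ be the value of $\alpha$ at $T_c$, and
$c=16\pi^3/\zt$. Since $n=n_c(T_c)$, Eqs.~(\ref{n0})--(\ref{rhos}) become
\begin{gather}
 \frac{N(\alpha_c)}{(1-t)^{3/2}}-N(\alpha)
 =c\,\alpha WA\,[f_n(X)+\epsilon X],\label{tX}\\
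 \left\{\frac{n_0}{n},\frac{\rho_s}{mn}\right\}
 =\frac{c\,\alpha W(1-t)^{3/2}}{N(\alpha_c)}\,\{f_0(X),f_s(X)\}.
 \label{frac}
\end{gather}
The unknown third order term of $N$ changes the left side of Eq.~(\ref{tX}) by
$O(t\alpha^3)$, which is again a relative error $O(\alpha^3)$. These equations
thus determine both fractions, as functions of $t$, through order $\alpha^3$.

For example, let $x=t/\alpha$, and define $X_0(x)$ by $cf_n(X_0)=3x/2$, so that
$f(x)=cf_0(X_0)$. The left side of Eq.~(\ref{tX}) is
$\frac32t\,(1+\frac54t+\frac43e_1\alpha+\cdots)$. Expanding once, we find
$n_0/n=\alpha f+\alpha^2f^{(2)}+\cdots$, with
\begin{align}
 f^{(2)}={}&\left[\tfrac54x^2+(16\zh+\tfrac43e_1)x
 -\tfrac43\zh\,cX_0\right]f'(x)\nonumber\\
 &-\left(12\zh+e_1+\tfrac32x\right)f(x).
\end{align}
The same formula holds for $\rho_s/mn$, with $f_\rho(x)=cf_s(X_0)$ in place of
$f$.

Equation (\ref{n}) also fixes the logarithmic part of the next term in
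Eq.~(\ref{Tc}), which Ref.~\cite{AMT} left open. We return to units $2m=T=1$,
and renormalize the classical theory at the scale $1/\lambda$. Then $n_1$,
$r_0$ and $\langle|\phi|^2\rangle_c\propto u$ contain no $\ln\alpha$ through
third order. The mass term is renormalized only at two loops \cite{AMT}, so its
critical value is exactly
\begin{equation}
 r_0+A\delta_c=-\frac{u^2}{8\pi^2}\left[\ln(u\lambda)+{\rm const}\right].
\end{equation}
Through order $\alpha^3$ the only logarithm in $\lambda^3n_c$ therefore comes
from $-\kappa\delta_c$, and equals
\begin{equation}
 \frac{\lambda^3\kappa u^2}{8\pi^2A}\ln\alpha
 =32\pi\zh\,\alpha^2(1-24\zh\alpha)\ln\alpha .
\end{equation}
The first term reproduces $e_2'$. We now solve
$(T_c^0/T_c)^{3/2}=N(\alpha_c)$, with
$\alpha_c=z\,\zt^{-1/3}(T_c/T_c^0)^{1/2}$. The next term of Eq.~(\ref{Tc}) is
$(c_3'\ln z+c_3'')z^3$, where
\begin{equation}
 c_3'=c_2'\left(4c_1-24\,\zh\,\zt^{-1/3}\right)=607\pm2 .
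\end{equation}
We have not calculated $c_3''$, which requires $n_1$ to four loops and depends
on the effective range. It is not needed in Eqs.~(\ref{tX}) and (\ref{frac}),
where $t$ is measured from the true $T_c$.

Finally, since the action (\ref{eff}) is local, it also describes a periodic
box of side $L\gtrsim\lambda^2/a$ at fixed $\mu$. The classical functions then
acquire the second argument $m^2TgWL$. At the bulk critical point,
$L\rho_s/m^2T$ and $Ln_0/mT$ depend on $a$ and $L$ only through
$aWL/\lambda^2$, up to relative corrections $O(\alpha^3)$. In particular the
finite size law of Ref.~\cite{HB},
$n_0\propto(\lambda^2L)^{-1}(\lambda^2/aL)^\eta$, acquires the factor
$W^{-\eta}$. The collapse of grand canonical data at different $a$ onto a single
curve would provide a test of Eq.~(\ref{W}) by path integral simulations of the
quantum gas.

\end{document}
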